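\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\ovr}{ovr}

\title{The Length of Frames with Bounded Quantized Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

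\begin{abstract}
Casazza, Dilworth, Odell, Schlumprecht and Zs\'ak used cotype to bound from below the length of a normalized frame whose coefficients in $[-1,1]$ can be quantized by a fixed alphabet. For alphabets containing a number larger than $1$, we find the order of the minimal length in every finite dimensional space. We also find the exact asymptotic constant. It exceeds the value predicted by counting codewords precisely for the reflexive subspaces of $L_1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

To store a frame expansion one has to replace its coefficients by letters from a finite alphabet. Redundancy allows the rounding errors to cancel, but each additional frame vector costs another letter. One would therefore like to know how short a frame with good quantization can be.

For minimal systems in Banach spaces, quantization was studied in \cite{DOSZ}. Casazza, Dilworth, Odell, Schlumprecht and Zs\'ak \cite{CDOSZ} treated frames, and introduced the {\em Bounded Coefficient Net Quantization Property}, or $(\vp,\delta,C)$-BCNQP. It requires every combination of the frame vectors with coefficients in $[-1,1]$ to be within $\vp$ of a combination with coefficients in the alphabet
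$$A=\delta\Z\cap[-C,C].$$
Their main finite dimensional result \cite[Theorem 5.8]{CDOSZ} concerns a frame $(x_i,f_i)_{i=1}^N$ of an $n$-dimensional space $X$, with $\|x_i\|=1$, which has the $(1,\delta,C)$-BCNQP. It gives
\begin{equation}\label{E:old}
N\ge \frac{n\ln n}{2q\ln(1+2C/\delta)}
\end{equation}
once $n$ is large in terms of $C/\delta$, the cotype data $q$ and $C_q(X)$, and the projection constant of the frame. For one alphabet they also constructed semi-normalized frames of length $O(n\ln n)$ \cite[Proposition 5.9]{CDOSZ}. We know of no later improvement of these estimates.

Put $b=\#A$ and $\kappa=\max A$, and fix $K\ge1$. Let $N(X)$ be the least length of a frame of $X$ with $\|x_i\|=1$ and $\|f_i\|\le K$ which has the $(\vp,\delta,C)$-BCNQP. The condition on $(f_i)$ is weaker than having projection constant at most $K$. Let $\vr(X)$ be the volume ratio of $X$, and put
$$\rho(X)=\sqrt n/\vr(X).$$
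Our main result, Theorem \ref{T:main}, applies whenever $\kappa>1$, and in particular whenever $C\ge1+\delta$. Its first part says that
\begin{equation}\label{E:order}
N(X)\asymp n\ln\big(e\rho(X)\big)\qquad\text{for every $X$ of dimension $n\ge2$},
\end{equation}
with constants depending only on $\vp,\delta,C$ and $K$. Its second part identifies the leading constant. If $X_1\subset X_2\subset\cdots$ have dense union in a Banach space $X$, with $\dim X_n=n$ and $\rho(X_n)\to\infty$, then
\begin{equation}\label{E:exact}
N(X_n)=(1+o(1))\,\frac{n\ln\rho(X_n)}{h(X)}.
\end{equation}
The hypothesis $\rho(X_n)\to\infty$ is automatic if $X$ has finite cotype. The number $h(X)\in(0,\ln b]$ is defined in \eqref{E:h}. It measures how much information a letter can carry when the vector to be approximated is an extreme combination of the frame vectors. We show that $h(X)<\ln b$ if and only if $X$ is isomorphic to a reflexive subspace of $L_1$. For example,
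$$N(\ell_q^n)\sim\frac{n\ln n}{q\ln b}\quad(2<q<\infty),\qquad
N(\ell_2^n)\sim\frac{n\ln n}{2h(\ell_2)},$$
where, with $g$ a standard Gaussian variable,
$$h(\ell_2)=\min_{\lambda\ge0}\ \E\Big[\ln\sum_{a\in A}e^{\lambda ag}-\lambda|g|\Big]<\ln b.$$
In particular we obtain the optimal form of \eqref{E:old} (Corollary \ref{C:cotype}).

The condition $\kappa>1$ is necessary for \eqref{E:order}. If $\kappa<1$, no admissible frame exists once $\rho(X)$ is large. If $\kappa=1$, then $N(\ell_2^n)\ge cn^{5/4}$, which improves \eqref{E:old} by a power of $n$. We do not determine the exact order when $\kappa=1$.

Section \ref{S:2} contains the lower bounds, and in section \ref{S:3} we study $h(X)$. In section \ref{S:4} we prove a rounding theorem for arbitrary symmetric convex bodies, from which the frames are built in section \ref{S:5}. In the last section we characterize the spaces which have frames of linear length like those of Lyubarskii and Vershynin \cite{LV}. This answers \cite[Problem 6.1]{CDOSZ} for frames with the BCNQP.

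All spaces are real and nonzero, and ellipsoids are centered at the origin. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, and $B_n$ for the unit ball of the Euclidean norm $|\cdot|$ on $\R^n$. If $\dim X=n$ and $E$ is the ellipsoid of maximal volume in $B_X$, then $\vr(X)=(\Vol B_X/\Vol E)^{1/n}$. John's inclusion $B_X\subset\sqrt nE$ gives $1\le\rho(X)\le\sqrt n$. By $L_1$ we mean the $L_1$ space of some probability measure. Statements in \cite{CDOSZ} are numbered as in the arXiv version.

\section{Quantization and volume ratio}\label{S:2}

Fix $\vp>0$, $0<\delta\le1\le C$ and $K\ge1$, and let $A$, $b$ and $\kappa$ be as above. For a finite sequence of vectors $\bx=(x_i)$ put
$$Z(\bx)=\Big\{\sum\alpha_ix_i:|\alpha_i|\le1\Big\},\qquad G(\bx)=\Big\{\sum a_ix_i:a_i\in A\Big\}.$$

\begin{defin}[\cite{CDOSZ}]
A sequence $(x_i,f_i)_{i=1}^N$ in $X\times X^*$ is a {\em frame} of $X$ if $x=\sum f_i(x)x_i$ for all $x\in X$. Some $f_i$ may be zero. Its {\em projection constant} is $\max_{k\le l}\|\sum_{i=k}^lf_i\otimes x_i\|$. It has the {\em $(\vp,\delta,C)$-BCNQP} if $Z(\bx)\subset G(\bx)+\vp B_X$.
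\end{defin}

We call a frame {\em admissible} if it has this property and $\|x_i\|=1$, $\|f_i\|\le K$ for all $i$. Thus $N(X)$ is the least length of an admissible frame.

\begin{defin}
Let $\Phi(s)=\ln\sum_{a\in A}e^{as}-|s|$. For $\kappa>1$ and a Banach space $X$, the {\em entropy of $X$} with respect to $A$ is
\begin{equation}\label{E:h}
h(X)=\sup\Big\{\inf_{f\in X^*}\frac1k\sum_{j=1}^k\Phi(f(u_j)):k\in\N,\ u_1,\dots,u_k\in S_X\Big\}.
\end{equation}
\end{defin}

The function $\Phi$ is even and Lipschitz, and
\begin{equation}\label{E:Phi}
\Phi(0)=\ln b,\qquad\Phi(s)\ge\ln b-|s|,\qquad\Phi(s)>(\kappa-1)|s|.
\end{equation}
Hence $0<\min\Phi\le h(X)\le\ln b$ when $\kappa>1$. By the Hahn--Banach theorem, $h(W)\le h(X)$ for subspaces $W\subset X$.

The following volume estimate is implicit in the proof of \eqref{E:old}, with the projection constant in place of $K$. See also \cite{GMP}.

\begin{lem}\label{L:vol}
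If $(x_i,f_i)_{i=1}^N$ is a frame of an $n$-dimensional space $X$ and $\|f_i\|\le K$ for all $i$, then $\Vol Z(\bx)\ge\big(\rho(X)/(3K)\big)^n\Vol B_X$.
\end{lem}

\begin{proof}
Choose coordinates in which the ellipsoid of maximal volume is $B_n$. Then $|f_i|\le K$. The Cauchy--Binet formula, Hadamard's inequality and the formula for the volume of a zonotope give
$$1=\sum_{\#I=n}\det(f_i)_{i\in I}\det(x_i)_{i\in I}\le K^n\sum_{\#I=n}|\det(x_i)_{i\in I}|=(K/2)^n\Vol Z(\bx).$$
On the other hand, $\rho(X)^n\Vol B_X=\Vol(\sqrt nB_n)\le(2\pi e)^{n/2}\le6^n$.
\end{proof}

In \cite{CDOSZ} this volume is compared with the number of all codewords. We count only the codewords near a supporting hyperplane of $Z(\bx)$.

\begin{prop}\label{P:count}
Let $(x_i,f_i)_{i=1}^N$ be an admissible frame of an $n$-dimensional space $X$. For all $f\in X^*$ and $0<\eta\le1$,
\begin{equation}\label{E:count}
n\ln\frac{\eta\rho(X)}{3K\vp}\le\sum_{i=1}^N\Phi(f(x_i))+2\eta\sum_{i=1}^N|f(x_i)|+\vp\|f\|.
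\end{equation}
\end{prop}

\begin{proof}
Let $\sigma=\sum|f(x_i)|$ and choose $v\in Z(\bx)$ with $f(v)=\sigma$. The set $Z'=(1-\eta)v+\eta Z(\bx)$ lies in $Z(\bx)$, and $f\ge(1-2\eta)\sigma$ on $Z'$. So $Z'$ is covered by the balls $\sum a_ix_i+\vp B_X$ for which $a\in A^N$ and
$$\sum a_if(x_i)\ge t:=(1-2\eta)\sigma-\vp\|f\|.$$
By Lemma \ref{L:vol} there are at least $(\eta\rho(X)/(3K\vp))^n$ such $a$. Their number is at most $e^{-t}\prod_i\sum_{a\in A}e^{af(x_i)}$. Take logarithms.
\end{proof}

\begin{thm}\label{T:lower}
Suppose that an $n$-dimensional space $X$ has an admissible frame of length $N$, and write $\rho=\rho(X)$.
\begin{enumerate}
\item[a)] $N\ln b\ge n\ln\big(\rho/(3K\vp)\big)$.
\item[b)] If $\kappa>1$, then, with $c=c(\vp,\delta,C)$,
$$N\ge\frac n{h(X)}\ln\frac{\rho}{K\ln(e\rho)}-cn.$$
\item[c)] If $\kappa=1$, then $N\ge cn\sqrt{\rho/d}$, where $d$ is the Banach--Mazur distance from $X$ to $\ell_2^n$ and $c=c(\vp,\delta,K)>0$. In particular $N(\ell_2^n)\ge cn^{5/4}$.
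\item[d)] If $\kappa<1$, then $\rho\le3K\vp/(1-\kappa)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Take $f=0$ and $\eta=1$ in \eqref{E:count}.

(b) Let $(e_j)$ be an Auerbach basis of $X$ and let $l=\lceil\vp/(\kappa-1)\rceil$. By \eqref{E:Phi},
$$\vp\|f\|\le\vp\sum|f(e_j)|\le l\sum\Phi(f(e_j)).$$
Let $(u_j)$ consist of the $x_i$ and of $l$ copies of each $e_j$. The right side of \eqref{E:count} is then at most $(1+\frac{2\eta}{\kappa-1})\sum\Phi(f(u_j))$. Put $\eta=1/\ln(e\rho)$ and $\Lambda=\ln(\eta\rho/(3K\vp))$. Taking the infimum over $f$ gives
$$n\Lambda\le\Big(1+\frac{2\eta}{\kappa-1}\Big)(N+ln)\,h(X).$$
We may assume that $\Lambda>0$. Then $(N+ln)h(X)\ge n\Lambda-2n\eta\Lambda/(\kappa-1)$. The claim follows because $\eta\Lambda\le1+|\ln(3\vp)|$ and $h(X)\ge\min\Phi$.

(c) Since $N\ge n$, we may assume that $\eta:=3eK\vp/\rho\le1$. Choose a Euclidean norm with $\|x\|\le|x|\le d\|x\|$. Let $f$ be a standard Gaussian functional for this norm, multiplied by $\lambda=\sqrt{\rho/d}$. The standard deviation of $f(x_i)$ lies in $[\lambda,\lambda d]$. As $\kappa=1$, we have $\Phi(s)\le be^{-\delta|s|}$, and hence $\E\Phi(f(x_i))\le b/(\delta\lambda)$. Also $\E\|f\|\le\lambda d\sqrt n=\rho\sqrt n/\lambda\le N/\lambda$. Taking expectations in \eqref{E:count} gives $n\le(b/\delta+6eK\vp+\vp)N/\lambda$.

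(d) We have $Z(\bx)\subset\kappa Z(\bx)+\vp B_X$. Comparing support functions gives $(1-\kappa)Z(\bx)\subset\vp B_X$. Apply Lemma \ref{L:vol}.
\end{proof}

\section{The entropy of a Banach space}\label{S:3}

In this section $\kappa>1$. We begin with a dual description of $h(X)$.

\begin{prop}\label{P:dual}
Let $X_1\subset X_2\subset\cdots$ be finite dimensional subspaces with dense union in $X$. Then
$$h(X)=\lim_nh(X_n)=\min_T\sup_{x\in S_X}\E\Phi(Tx),$$
where $T$ ranges over the bounded operators from $X$ to $L_1$.
\end{prop}

\begin{proof}
Clearly $h_0:=\lim h(X_n)\le h(X)$. On a finite dimensional subspace, any $T$ is given by a random linear functional. So \eqref{E:h} yields $h(X)\le\sup_{S_X}\E\Phi(Tx)$. It remains to find $T$ for which this supremum is at most $h_0$.

Let $(u_j)$ be a sequence in $\bigcup S_{X_n}$ containing a dense subset of each $S_{X_n}$. For each $k$, the convex hull of $\{(\Phi(f(u_j)))_{j\le k}:f\in X^*\}$ meets $(-\infty,h_0+1/k)^k$. Otherwise separation would give a probability vector $(p_j)$ with $\sum p_j\Phi(f(u_j))\ge h_0+1/k$ for all $f$. Since $\Phi\ge0$, we could make the $p_j$ rational and keep a lower bound larger than $h_0$. Repeating the $u_j$ accordingly would give $h(X_n)>h_0$ for some $n$.

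Thus there is a random functional $F_k$, taking finitely many values, with $\E\Phi(F_k(u_j))<h_0+1/k$ for $j\le k$. By \eqref{E:Phi}, $\sup_k\E|F_k(u_j)|<\infty$ for each $j$. The laws of $(F_k(u_j))_j$ on $\R^\N$ are therefore tight. Let $(\xi_j)$ be a subsequential limit in distribution. Then $\E\Phi(\xi_j)\le h_0$, and the $\xi_j$ satisfy almost surely each linear relation that the $u_j$ satisfy. So $Tu_j=\xi_j$ defines a linear map from $\bigcup X_n$ to $L_1$. By continuity on each $X_n$, we have $\E\Phi(Tx)\le h_0$ on $\bigcup S_{X_n}$. Hence $\|T\|\le h_0/(\kappa-1)$, and both $T$ and the estimate extend to $X$.
\end{proof}

We use a theorem of Kadec and Pe{\l}czy\'nski \cite{KP} (see \cite[Sections 5.2 and 7.2]{AK}). For a closed subspace of $L_1$, the following are equivalent: it is reflexive; its unit ball is uniformly integrable; convergence in probability and convergence in norm coincide on it.

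\begin{thm}\label{T:h}
Let $X$ be a separable Banach space. Then $h(X)<\ln b$ if and only if $X$ is isomorphic to a reflexive subspace of $L_1$. Moreover, $h(\ell_2)=\min_{\lambda\ge0}\E\Phi(\lambda g)$, where $g$ is a standard Gaussian variable.
\end{thm}

\begin{proof}
Suppose that $h(X)<\ln b$ and let $T$ attain the minimum in Proposition \ref{P:dual}. Since $\Phi(s)\ge\ln b-\min(|s|,\ln b)$,
$$\E\min(|Tx|,\ln b)\ge\ln b-h(X)>0\qquad(x\in S_X).$$
So $T$ is an isomorphic embedding, and the two kinds of convergence coincide on its range. Hence the range is reflexive.

Conversely, let $T:X\to L_1$ have reflexive range and satisfy $\|Tx\|_1\ge\|x\|$. Choose $M$ with $\kappa\,\E|Tx|1_{\{|Tx|>M\}}\le1/2$ for all $x\in S_X$. By the symmetry of $A$, $\Phi(s)\le\ln b-|s|+\min(\kappa^2s^2,\kappa|s|)$. Therefore
$$h(X)\le\sup_{x\in S_X}\E\Phi(\lambda Tx)\le\ln b-\lambda/2+\kappa^2M^2\lambda^2<\ln b$$
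for small $\lambda>0$.

For $\ell_2$, the operators $Tx=\lambda\sum x_ig_i$, with independent standard Gaussian variables $g_i$, give the upper bound. For the lower bound, restrict an optimal $T$ to $\ell_2^d$ and average over the sphere. By rotation invariance, $h(\ell_2)\ge\min_{\lambda\ge0}\E\Phi(\lambda\zeta_d)$, where $\zeta_d/\sqrt d$ is a coordinate of a uniform point of the sphere. As $d\to\infty$, $\zeta_d$ tends to $g$ in distribution. The minimizing values of $\lambda$ stay bounded, by \eqref{E:Phi}. Pass to a subsequence along which they converge, and apply Fatou's lemma.
\end{proof}

\section{Rounding in convex bodies}\label{S:4}

We now reduce approximation in an arbitrary $n$-dimensional norm to $O(n)$ scalar approximations, with nearly optimal total precision. Lattice nets of nearly optimal size are known; Dadush \cite{Da} constructs them from Milman's ellipsoid. We need in addition a bounded range for each coefficient, and the freedom to replace each scalar grid by an arbitrary net.

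\begin{defin}
Let $U,V\subset\R^n$. A {\em scheme from $U$ to $V$} is a finite family $(v_i,r_i)_{i=1}^M$ in $\R^n\times(0,1]$ such that
$$U\subset D_1v_1+\dots+D_Mv_M+V$$
for all sets $D_i\subset\R$ with $[-1,1]\subset D_i+[-r_i,r_i]$. Its {\em length} is $M$, its {\em weight} is $\sum|v_i|$, and its {\em cost} is $\sum\ln(1/r_i)$.
\end{defin}

A scheme from $U$ to $V+V'$, followed by one from $V$ to $V''$, is a scheme from $U$ to $V'+V''$. Lengths, weights and costs add. A scheme from $U$ to $V$ is also a scheme from $U+V'$ to $V+V'$.

In this section $c,c_1,c_2\ge1$ are universal constants, and $c$ may change from line to line. For a subspace $F\subset\R^n$ we write $B_F=B_n\cap F$. We need four classical results.

\begin{thm}\label{T:tools}\
\begin{enumerate}
\item[a)] {\rm(Kashin \cite{Ka}; see \cite{LV})} For $\lambda>1$ there is $c(\lambda)\ge1$ such that, whenever $M\ge\lambda n$, some sequence $\bw=(w_i)_{i=1}^M$ satisfies $B_n\subset Z(\bw)\subset c(\lambda)B_n$ and $|w_i|\le c(\lambda)/\sqrt M$.
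\item[b)] {\rm(Garnaev and Gluskin \cite{GG})} For $1\le k\le n$ there is a subspace $F$ with $\dim F\le k$ and $B_n\subset F+c\sqrt{\ln(en/k)/k}\,[-1,1]^n$.
\item[c)] If $B\subset B_n$ is a symmetric convex body with $\Vol B_n\le v^n\Vol B$, and $1\le k<n$, then $B_n\subset F+(4\pi v)^{n/k}B$ for some subspace $F$ of dimension $k$.
\item[d)] {\rm(Milman \cite{Mi}; see \cite[Chapter 7]{Pi})} For every symmetric convex body $B\subset\R^n$ there is an ellipsoid $\cM$ such that $\Vol\cM\le c^n\Vol(B\cap\cM)$ and $B$ is covered by at most $c^n$ translates of $\cM$.
\end{enumerate}
\end{thm}

Part (c) is the dual form of the volume ratio theorem of Szarek and Tomczak-Jaegermann \cite[Theorem 6.1]{Pi}, which applies to the polar of $B$ by Santal\'o's inequality.

We also record an elementary estimate. Let $B$ be a symmetric convex body and let $P$ be the orthogonal projection onto $F^\perp$. The central section of $B$ parallel to $F$ has the largest volume, and $B_F+B_{F^\perp}\subset\sqrt2B_n$. Therefore
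\begin{equation}\label{E:fubini}
\frac{\Vol B_{F^\perp}}{\Vol PB}\cdot\frac{\Vol B_F}{\Vol(B\cap F)}\le2^{n/2}\,\frac{\Vol B_n}{\Vol B}.
\end{equation}

\begin{thm}\label{T:scheme}
There is a universal constant $\gamma$ with the following property. For every symmetric convex body $B\subset B_n$ there is a scheme from $B_n$ to $B$ of length at most $\gamma n$, weight at most $\gamma\sqrt n$, and cost at most $\ln(\Vol B_n/\Vol B)+\gamma n$.
\end{thm}

\begin{proof}
{\em Step 1: a smaller ball.} Let $0<t\le1$. Take the vectors of Theorem \ref{T:tools}(a) in $\R^k$, with $M=2k$, and let every $r_i$ be $t/c(2)$. This is a scheme from $B_k$ to $tB_k$ of length $2k$, weight at most $c\sqrt k$ and cost at most $2k\ln(c/t)$.

{\em Step 2: a cube.} Let $Q=n^{-1/2}[-1,1]^n\subset B_n$. For each $s\ge1$ there is a subspace $F_s$ with
$$\dim F_s\le2^{-s}n\quad\text{and}\quad B_n\subset F_s+c_12^sQ.$$
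For $2^s\le n$ this follows from Theorem \ref{T:tools}(b), and for $2^s>n$ we take $F_s=\{0\}$. Put $t_s=4^{-s}/c_1$. Since $Q\subset B_n$,
$$t_sB_n\subset2^{-s}Q+2^{1-s}B_{F_s}.$$
Start with the scheme from $B_n$ to $t_1B_n$ given by Step 1. For $s=1,2,\dots$, as long as $2^s\le n$, append a scheme from $2^{1-s}B_{F_s}$ to $t_{s+1}B_{F_s}$, again given by Step 1. For the first $s$ with $2^s>n$ we have $t_sB_n\subset2^{-s}Q$. The result is therefore a scheme from $B_n$ to $Q$. Stage $s$ has length at most $2^{1-s}n$, weight at most $c\sqrt{2^{-s}n}$ and cost at most $cs2^{-s}n$. So the totals are at most $cn$, $c\sqrt n$ and $cn$.

{\em Step 3: an ellipsoid.} Let $D\subset B_n$ be an ellipsoid. After a rotation, its semi-axes are $d_ie_i$ with $0<d_i\le1$. Then $(e_i/\sqrt n,d_i)_{i=1}^n$ is a scheme from $Q$ to $D$ of weight $\sqrt n$ and cost $\ln(\Vol B_n/\Vol D)$. With Step 2, this proves the theorem for ellipsoids, and in particular for $n=1$.

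{\em Step 4: induction on the dimension.} Let $n\ge2$ and let $\cM$ be as in Theorem \ref{T:tools}(d). Apply part (c) to $B\cap\cM\subset\cM$, in the Euclidean structure of $\cM$, with $k=\lfloor n/2\rfloor\ge n/3$. We obtain a subspace $F$ of dimension $k$ with $\cM\subset F+c_2B$. Let $P$ be the orthogonal projection onto $F^\perp$ in the original structure. The ellipsoid $D=c_2^{-1}P\cM$ satisfies
$$D\subset PB\subset B_{F^\perp}\quad\text{and}\quad\Vol PB\le c^n\Vol D.$$
Step 3 gives a scheme from $B_{F^\perp}$ to $\frac14D$. We have $B_n\subset B_{F^\perp}+B_F$ and $D\subset PB\subset B+B_F$. So this is also a scheme from $B_n$ to $\frac14B+\frac54B_F$.

The induction hypothesis gives a scheme from $B_F$ to $\frac35(B\cap F)$. Multiply its vectors by $\frac54$ and append it. This produces a scheme from $B_n$ to $B$. Its length is at most $cn+\gamma n/2$, and its weight is at most $c\sqrt n+\frac54\gamma\sqrt{n/2}$. By \eqref{E:fubini}, its cost is at most $\ln(\Vol B_n/\Vol B)+cn+\gamma n/2$. Here $c$ does not depend on $\gamma$. Since $5/(4\sqrt2)<1$, the induction closes for large $\gamma$.
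\end{proof}

\section{Frames of minimal length}\label{S:5}

In this section $\kappa>1$, and all constants may depend on $\vp,\delta$ and $C$. We say that a sequence $\bx$ {\em reduces $U$ to $V$} if
$$Z(\bx)+U\subset G(\bx)+V.$$
Reductions can be concatenated by the same rules as schemes. Expansion in base $b$ with symmetric digits shows that
\begin{equation}\label{E:digits}
G(1,b,\dots,b^{I-1})=\delta\Z\cap[-\kappa S,\kappa S],\quad\text{where }S=1+b+\dots+b^{I-1}.
\end{equation}

Digit expansions along the vectors of a scheme produce vectors that are mostly very short. In \cite[Proposition 5.9]{CDOSZ}, short vectors are lengthened by adding a fixed vector, and extra copies of that vector cancel the resulting error. We add unit vectors $u_j$ from a fixed subspace $W$. To keep the leading constant, we choose the digits so that the error in $W$ almost cancels by itself.

\begin{defin}
A sequence $(\theta_j,u_j)_{j=1}^L$ in $\R\times S_W$ is an {\em $(r,\eta)$-chain} if for all $t\in[-1,1]$ and $\alpha\in[-1,1]^L$ there is $a\in A^L$ with
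\begin{equation}\label{E:chain}
\Big|t-\sum(a_j-\alpha_j)\theta_j\Big|\le r\quad\text{and}\quad\Big\|\sum(a_j-\alpha_j)u_j\Big\|\le\eta L.
\end{equation}
\end{defin}

The second moment argument for random sums in the next proof goes back to Erd\H os and R\'enyi \cite{ER}.

\begin{lem}\label{L:chain}
Let $W$ be finite dimensional, $0<h'<h(W)$ and $\eta>0$. There is $c$ such that for every $0<r\le1$ there is an $(r,\eta)$-chain with $L\le\ln(1/r)/h'+c$ and $\sum|\theta_j|\le c$.
\end{lem}

\begin{proof}
It suffices to find one integer $p\ge2$ and a $(1/p,\eta)$-chain $(\theta_j,u_j)$ with $L\le(\ln p)/h'$. Indeed, we can then concatenate the sequences $(p^{-s}\theta_j,u_j)_j$ for $0\le s<\lceil\log_p(1/r)\rceil$, and use each to approximate the remainder left by the previous ones.

{\em Counting codewords.} Choose $h'<h_1<h_2<h(W)$ and $\bw=(w_j)_{j=1}^l$ in $S_W$ with $\inf_f\frac1l\sum\Phi(f(w_j))>h_2$. Fix a finite $\eta/4$-net $\cN$ in $Y=\frac1lZ(\bw)$. For a probability measure $\mu$ on $A$, let $\bar\mu$ be its mean and $H(\mu)$ its Shannon entropy. The Gibbs variational formula reads $\max_\mu(H(\mu)+\bar\mu s)=\Phi(s)+|s|$.

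Let $z\in\cN$. Since $f(z)\le\frac1l\sum|f(w_j)|$ for all $f\in W^*$,
$$\inf_{f\in W^*}\max_{\mu_1,\dots,\mu_l}\Big[\frac1l\sum_{j=1}^l\big(H(\mu_j)+\bar\mu_jf(w_j)\big)-f(z)\Big]>h_2.$$
The expression is affine in $f$, and it is concave and continuous in $(\mu_j)$, which ranges over a compact convex set. By the minimax theorem, a single choice of $(\mu_j)$ makes the infimum larger than $h_2$. For this choice,
$$\frac1l\sum\bar\mu_jw_j=z\quad\text{and}\quad\frac1l\sum H(\mu_j)>h_2.$$
Let $k$ be a large multiple of $l$. Let $u_1,\dots,u_k$ repeat $\bw$ periodically, and extend $(\mu_j)$ in the same way. Put
$$\Sigma_z=\Big\{a\in A^k:\Big\|\frac1k\sum_{j=1}^ka_ju_j-z\Big\|\le\frac\eta4\Big\}.$$
Draw $a$ from $\mu_1\otimes\dots\otimes\mu_k$. By the law of large numbers, with probability tending to $1$, the point $a$ lies in $\Sigma_z$ and has mass at most $\frac12e^{-h_2k}$. So, for large $k$, $\#\Sigma_z\ge e^{h_2k}$ for all $z\in\cN$.

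{\em Covering the residues.} Choose a prime $p$ with $e^{h_1k}\le p\le2e^{h_1k}$. For large $k$ we have $p>b$. Let $\xi_0,\dots,\xi_k$ be independent and uniform in $\Z/p\Z$, and put $\pi(a)=\sum_{j=1}^k(a_j/\delta)\xi_j$. The variables $\xi_0+\pi(a)$, $a\in A^k$, are uniform and pairwise independent. By Chebyshev's inequality, a given residue lies outside $\xi_0+\pi(\Sigma_z)$ with probability at most $p/\#\Sigma_z$. Hence we can fix $\xi_1,\dots,\xi_k$ so that each set $\pi(\Sigma_z)$, $z\in\cN$, misses at most the proportion
$$\beta=2\,\#\cN\,e^{-(h_2-h_1)k}$$
of the residues. Fix an integer $J>h_1/(h_2-h_1)$, independent of $k$. Then $\#\cN\,p\beta^J<1$ for large $k$. A union bound over $z$ and the residues, for $J$ independent uniform shifts, gives $\xi_{k+1},\dots,\xi_{k+J}$ with
\begin{equation}\label{E:cover}
\bigcup_{j=1}^J\big(\xi_{k+j}+\pi(\Sigma_z)\big)=\Z/p\Z\qquad\text{for all }z\in\cN.
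\end{equation}

{\em The chain.} Represent $\xi_j$ in $\{0,\dots,p-1\}$ and put $\theta_j=\xi_j/p$ for $1\le j\le k+J$. Let the remaining $\theta_j$ be $1,b,\dots,b^{I-1}$, where $I$ is least such that their sum $S$ satisfies
$$(\kappa-1)S\ge2+(1+\kappa)(k+J).$$
Choose $u_j\in S_W$ arbitrarily for $j>k$. The length is $L=k+J+I=k+O(\ln k)$, which is at most $(\ln p)/h'$ for large $k$.

Given $t$ and $\alpha$, put $t'=t+\sum_{j\le L}\alpha_j\theta_j$. Choose $z\in\cN$ within $\eta/4$ of $\frac1k\sum_{j\le k}\alpha_ju_j\in Y$. Consider the sums $\sum_{j\le k+J}a_j\theta_j$ in which $(a_j)_{j\le k}\in\Sigma_z$, one of $a_{k+1},\dots,a_{k+J}$ equals $\delta$, and the others vanish. By \eqref{E:cover}, they represent all of $(\delta/p)\Z$ modulo $\delta\Z$. Choose one for which $t'-\sum_{j\le k+J}a_j\theta_j$ is within $1/p$ of some $y\in\delta\Z$. Then
$$|y|\le2+(1+\kappa)(k+J)+S\le\kappa S.$$
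By \eqref{E:digits}, the last $I$ coefficients can be chosen to represent $y$. This gives the first inequality in \eqref{E:chain}. The norm in the second is at most $\eta k/2+(1+\kappa)(J+I)$, which is at most $\eta L$ for large $k$.
\end{proof}

The next lemma removes the error that remains in $W$.

\begin{lem}\label{L:correct}
For $d\ge2$ there is a constant $c_d$ with the following property. If $\dim V=d$ and $T\ge0$, then some sequence of at most $c_d(T+1)$ vectors in $S_V$ reduces $TB_V$ to $\frac\vp2B_V$.
\end{lem}

\begin{proof}
Since $S_V$ is connected, for each $x\in B_V$ the function $u\mapsto\|x-u\|$ takes the value $1$ on $S_V$. So each element of $dB_V$ is a sum of $2d$ unit vectors. Take an $\vp/2$-net of $dB_V$ with at most $(1+4d/\vp)^d$ points, and write each point in this way. Let $\by$ list all the summands, say $k$ of them. Then $\delta dB_V\subset G(\by)+\frac\vp2B_V$.

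Obtain $\bx$ from $\by$ by adding $l=\lceil(T+k)/(\kappa-1)\rceil$ copies of an Auerbach basis. In this basis, a point of $Z(\bx)+TB_V$ has coordinates of modulus at most $l+k+T\le\kappa l$. Round them towards zero to elements of $\delta\Z$. The rounded vector is a combination of the added copies with coefficients in $A$, and the remainder lies in $\delta dB_V$.
\end{proof}

\begin{prop}\label{P:build}
Let $W$ be finite dimensional, $0<h'<h(W)$ and $R\ge1$. There is $c=c(W,h',R)$ with the following property. Suppose that $X$ contains $W$ isometrically, $\dim X=n\ge2$, and $E$ is an ellipsoid with $E\subset B_X\subset R\sqrt nE$. Then some sequence of at most $n\ln\rho(X)/h'+cn$ vectors in $S_X$ reduces $R\sqrt nE+RnB_W$ to $\vp B_X$.
\end{prop}

\begin{proof}
We may assume that $\vp\le1$. Let $d=\max(2,\dim W)$. Choose $h'<h_1<h(W)$, and then $\eta>0$ with $1+c_d\eta\le h_1/h'$. The implied constants below do not depend on $X$, $E$ or $n$.

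Theorem \ref{T:scheme} gives a scheme $(v_i,r_i)$ from $R\sqrt nE$ to $\frac\vp2B_X$ of length $O(n)$. Since $E\subset B_X$, the bound on the weight gives $\sum\|v_i\|=O(n)$. For the same reason $\Vol(\sqrt nE)\le\rho(X)^n\Vol B_X$, so the cost is at most $n\ln\rho(X)+O(n)$.

For each $i$ take an $(r_i,\eta)$-chain $(\theta_{ij},u_{ij})_{j\le L_i}$ from Lemma \ref{L:chain}, applied with $h_1$ in place of $h'$. Put $y_{ij}=\theta_{ij}v_i$. Then
$$L:=\sum L_i\le\frac{n\ln\rho(X)}{h_1}+O(n)\quad\text{and}\quad\sigma:=\sum\|y_{ij}\|=O(n).$$
Let $|\alpha_{ij}|\le1$ and $x\in R\sqrt nE$. Let $D_i$ be the set of numbers $\sum_j(a_{ij}-\alpha_{ij})\theta_{ij}$, where $a_{ij}\in A$ and $\|\sum_j(a_{ij}-\alpha_{ij})u_{ij}\|\le\eta L_i$. By \eqref{E:chain}, $[-1,1]\subset D_i+[-r_i,r_i]$. The scheme therefore supplies $a_{ij}\in A$ with
\begin{equation}\label{E:both}
\Big\|x-\sum_{i,j}(a_{ij}-\alpha_{ij})y_{ij}\Big\|\le\frac\vp2\quad\text{and}\quad\Big\|\sum_{i,j}(a_{ij}-\alpha_{ij})u_{ij}\Big\|\le\eta L.
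\end{equation}

We now normalize. Let $\nu_{ij}=\lfloor\|y_{ij}\|\rfloor+1$, and choose $\tau_{ij}>0$ so that $z_{ij}=y_{ij}+\tau_{ij}u_{ij}$ has norm $\nu_{ij}$. Then $|\tau_{ij}-\nu_{ij}|\le\|y_{ij}\|$, and so $|\tau_{ij}-1|\le2\|y_{ij}\|$. By \eqref{E:both}, the sequence $(z_{ij})$ reduces $R\sqrt nE$ to
$$\tfrac\vp2B_X+TB_W,\qquad\text{where }T=\eta L+2(1+\kappa)\sigma.$$
Replace each $z_{ij}$ by $\nu_{ij}$ copies of $z_{ij}/\nu_{ij}$. This preserves $Z$, can only enlarge $G$, and leaves at most $L+\sigma$ unit vectors. Finally, take a $d$-dimensional subspace $V$ with $W\subset V\subset X$, and append the sequence of Lemma \ref{L:correct} for the radius $T+Rn$. The total length is at most
$$(1+c_d\eta)L+O(n)\le\frac{n\ln\rho(X)}{h'}+O(n).\qedhere$$
\end{proof}

To supply the functionals we use an exchange argument from the theory of optimal designs (cf.\ \cite{Fe}).

\begin{lem}\label{L:design}
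If $\dim X=n$, there are $g_1,\dots,g_{2n}\in B_{X^*}$ with $\|x\|^2\le\sum g_i(x)^2$ for all $x\in X$.
\end{lem}

\begin{proof}
Choose $g_i\in B_{X^*}$ to maximize the determinant of the form $|x|^2=\sum g_i(x)^2$. This form is positive definite. In its inner product write $g_i=\la w_i,\cdot\ra$. Then $\sum w_i\otimes w_i$ is the identity, so $\sum|w_i|^2=n$ and $|w_j|^2\le1/2$ for some $j$. Replace $g_j$ by any $\la w,\cdot\ra\in B_{X^*}$. The determinant is multiplied by
$$(1-|w_j|^2)(1+|w|^2)+\la w,w_j\ra^2\ge(1+|w|^2)/2.$$
Maximality forces $|w|\le1$. Hence $\|x\|\le|x|$.
\end{proof}

\begin{thm}\label{T:upper}
Let $W$ be finite dimensional and $0<h'<h(W)$. Let $X$ contain $W$ isometrically, with $\dim X=n\ge2$. Then $X$ has a frame with the $(\vp,\delta,C)$-BCNQP, with $\|x_i\|=1$ and $\|f_i\|\le1$, of length at most
$$\frac{n\ln\rho(X)}{h'}+cn,\qquad c=c(W,h').$$

Suppose also that $X$ has a normalized basis $(e_i)$ with projection constant $K$ and $\|\sum t_ie_i\|\le D(\sum t_i^2)^{1/2}$ for all $(t_i)$. Then $X$ has an admissible frame with projection constant $K$ which satisfies the same bound, with $c=c(W,h',K,D)$.
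\end{thm}

\begin{proof}
Let $g_i$, $w_i$ and $|\cdot|$ be as in the proof of Lemma \ref{L:design}, and let $E$ be the unit ball of $|\cdot|$. Then $E\subset B_X\subset\sqrt{2n}E$. Since $\sum w_i\otimes w_i$ is the identity, $(w_i,g_i)$ is a frame, $\|w_i\|\le|w_i|\le1$, and $Z(\bw)\subset\sqrt{2n}E$.

Fix $u\in S_W$. As $\|w_i\|\le1\le\max\|w_i\pm u\|$, there is $\tau_i\in[-1,1]$ with $\|w_i+\tau_iu\|=1$. The $4n$ pairs $(w_i+\tau_iu,g_i)$ and $(u,-\tau_ig_i)$ form a frame, whose zonotope lies in $\sqrt{2n}E+4nB_W$. Append the vectors of Proposition \ref{P:build} for $R=4$, with zero functionals. Since $0\in A$, the enlarged frame has the BCNQP.

For the second statement start from the frame $(e_i,e_i^*)$ instead, and use $E=\{\sum t_ie_i:\sum t_i^2\le D^{-2}\}$ and $R=DK$. Appending zero functionals does not change the projection constant.
\end{proof}

We can now prove the main result.

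\begin{thm}\label{T:main}
Assume that $\kappa>1$.
\begin{enumerate}
\item[a)] There is $c=c(\vp,\delta,C,K)$ such that every space $X$ of dimension $n\ge2$ satisfies
$$c^{-1}n\ln(e\rho(X))\le N(X)\le c\,n\ln(e\rho(X)).$$
\item[b)] Let $X_1\subset X_2\subset\cdots$ have dense union in a Banach space $X$, with $\dim X_n=n$ and $\rho(X_n)\to\infty$. Then
$$\lim_{n\to\infty}\frac{N(X_n)}{n\ln\rho(X_n)}=\frac1{h(X)}.$$
The limit is larger than $1/\ln b$ if $X$ is isomorphic to a reflexive subspace of $L_1$, and equals $1/\ln b$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The lower bound follows from Theorem \ref{T:lower}(a) and $N(X)\ge n$. The upper bound is Theorem \ref{T:upper} with $W=\R$.

(b) Theorem \ref{T:lower}(b) and $h(X_n)\le h(X)$ show that the lower limit is at least $1/h(X)$. If $0<h'<h(X)$, then $h'<h(X_m)$ for some $m$, by Proposition \ref{P:dual}. Theorem \ref{T:upper} with $W=X_m$ shows that the upper limit is at most $1/h'$. The last assertion is Theorem \ref{T:h}.
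\end{proof}

To return to cotype we use the estimate in \cite[Theorem 5.4]{CDOSZ}. It says that, for a universal $c>0$,
\begin{equation}\label{E:cotype}
\rho(X)\ge\frac{c\,n^{1/q}}{C_q(X)\ln n}\qquad(\dim X=n\ge2,\ 2\le q<\infty).
\end{equation}
Thus Theorem \ref{T:main}(b) applies to every separable infinite dimensional space of finite cotype. The examples in the introduction follow from the standard formula $\vr(\ell_q^n)\asymp n^{1/2-1/q}$, valid for $q\ge2$.

\begin{cor}\label{C:cotype}
Assume that $\kappa>1$, and let $2\le q<\infty$ and $M\ge1$. If $\dim X=n\ge3$ and $C_q(X)\le M$, then every admissible frame of $X$ has length
$$N\ge\frac{n\ln n}{q\,h(X)}-O(n\ln\ln n)\ge\frac{n\ln n}{q\ln b}-O(n\ln\ln n),$$
with implied constant depending only on $\vp,\delta,C,K$ and $M$. For every $q$ and all large $M$, the constant $1/(q\ln b)$ is best possible, even among frames with projection constant $1$.
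\end{cor}

\begin{proof}
The estimate follows from Theorem \ref{T:lower}(b) and \eqref{E:cotype}. For sharpness, apply the second part of Theorem \ref{T:upper} to the unit vector basis of the following spaces, with $m$ fixed and $n\to\infty$. If $q>2$, take $X=\ell_q^n$ and $W=\ell_q^m$. If $q=2$, take $X=\ell_1^m\oplus_2\ell_2^{n-m}$ and $W=\ell_1^m$. In both cases $C_q(X)$ is bounded independently of $m$ and $n$, and $\rho(X)=O(n^{1/q})$. The space $\ell_1$ is not reflexive, and $\ell_q$ does not embed in $L_1$ for $q>2$. So $h(W)\to\ln b$ as $m\to\infty$, by Proposition \ref{P:dual} and Theorem \ref{T:h}.
\end{proof}

By Theorem \ref{T:lower}(a), the lower bound with $\ln b$ holds for every alphabet. Since $b\le1+2C/\delta$, it at least doubles the constant in \eqref{E:old}.

\section{Concluding remarks and open problems}\label{S:6}

Lyubarskii and Vershynin \cite{LV} showed that $\ell_2^n$ has frames of length $O(n)$, not normalized, whose bounded quantized combinations approximate the unit ball. These frames have the BCNQP \cite[Section 6]{CDOSZ}. Problem 6.1 of \cite{CDOSZ} asks for extensions to other spaces. Theorem \ref{T:scheme} tells us exactly when frames with both properties exist. Let $\ovr(X)$ be the minimum of $(\Vol E/\Vol B_X)^{1/n}$ over ellipsoids $E\supset B_X$.

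\begin{thm}\label{T:LV}
Let $0<\vp,\delta<1$ and $\lambda>1$, and let $\dim X=n$.
\begin{enumerate}
\item[a)] If $\ovr(X)\le v$, then for some $C=C(\vp,\delta,\lambda,v)$ there is a frame of $X$ of length at most $\lambda n$ with $Z(\bx)+B_X\subset G(\bx)+\vp B_X$.
\item[b)] If $C\ge1$ and a frame of $X$ of length at most $\lambda n$ satisfies $Z(\bx)\cup B_X\subset G(\bx)+\vp B_X$, then $\ovr(X)\le3\sqrt\lambda\,Cb^\lambda/(1-\vp)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) It is enough to find a sequence of at most $\lambda n$ vectors which reduces $B_X$ to $\vp B_X$. Such a sequence spans $X$, and so admits frame functionals. Rounding each coefficient shows that any $\by$ reduces $(\kappa-1)Z(\by)$ to $Z(\by)$.

Let $\gamma$ be as in Theorem \ref{T:scheme}, and fix $0<\eta<1$ with $1+(3+2\gamma)\eta\le\lambda$. If $\eta n<1$, an Auerbach basis multiplied by $\vp/n$ works for large $C$. So let $\eta n\ge1$, and assume that $B_X\subset B_n$ and $\Vol B_n\le v^n\Vol B_X$. Put $t=\frac\vp2(4\pi v)^{-2/\eta}$. Theorem \ref{T:tools}(c) gives a subspace $F$ of dimension $\lfloor\eta n\rfloor$ with
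$$tB_n\subset B_F+\tfrac\vp2B_X.$$
Take the sequence of Theorem \ref{T:tools}(a) with $M=\lceil(1+\eta)n\rceil\le(1+2\eta)n$, and multiply it by $t/c(1+\eta)$. For large $C$ it reduces $B_n$ to $tB_n$.

By Theorem \ref{T:scheme} and \eqref{E:fubini}, there is a scheme $(v_i,r_i)$ from $B_F$ to $\frac\vp2(B_X\cap F)$ of length at most $\gamma\eta n$ and cost at most $c'n$, where $c'=\ln(3v/\vp)+\gamma$. If $\kappa\ge2$, then by \eqref{E:digits} the numbers $r_ib^j$, $0\le j\le\lceil\log_b(1/r_i)\rceil$, reduce $[-1,1]$ to $[-r_i,r_i]$. As in the proof of \eqref{E:both}, the vectors $r_ib^jv_i$ then reduce $B_F$ to $\frac\vp2B_X$. There are at most $c'n/\ln b+2\gamma\eta n$ of them. Take $C$ so large that $c'/\ln b\le\eta$, and concatenate the two sequences.

(b) From $B_X\subset\kappa Z(\bx)+\vp B_X$ we get $(1-\vp)B_X\subset CZ(\bx)$. Also $\Vol Z(\bx)\le b^N\Vol B_X$, where $N$ is the length of the frame. The ellipsoid $E=\{\sum t_ix_i:\sum t_i^2\le N\}$ contains $Z(\bx)$. By the Cauchy--Binet formula,
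$$\Vol E=\Vol(\sqrt NB_n)\Big(\sum_{\#I=n}\det(x_i)_{i\in I}^2\Big)^{1/2}\le(3\sqrt\lambda)^n\Vol Z(\bx).$$
Since $B_X\subset\frac C{1-\vp}E$, the claim follows.
\end{proof}

For instance, $\ovr(\ell_p^n)\asymp n^{\max(0,1/p-1/2)}$. So the spaces $\ell_p^n$ have such frames, with constants independent of $n$, if and only if $p\ge2$. Part (b) uses the BCNQP, and we do not characterize the spaces in which only the unit ball has to be approximated.

Two further questions remain.

\begin{prob}
Suppose that $\kappa=1$. What is the order of $N(\ell_2^n)$? Does a lower bound $n^{1+c}$, with $c>0$, hold for the $n$-dimensional subspaces of every space of finite cotype?
\end{prob}

\begin{prob}
Our lower bounds apply to frames with bounded projection constant. Theorem \ref{T:upper} matches them within that class when there are bases with bounded projection constants and uniform upper $\ell_2$ estimates. What is the minimal length within that class for spaces with an arbitrary basis?
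\end{prob}

\begin{thebibliography}{CDOSZ}

\bibitem[AK]{AK} F.~Albiac and N.~J.~Kalton, {\em Topics in Banach Space Theory}, Springer, 2006.

\bibitem[CDOSZ]{CDOSZ} P.~G.~Casazza, S.~J.~Dilworth, E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, {\em Coefficient quantization for frames in Banach spaces}, J. Math. Anal. Appl. {\bf 348} (2008), 66--86; arXiv:0711.2484.

\bibitem[Da]{Da} D.~Dadush, {\em A deterministic polynomial space construction for $\epsilon$-nets under any norm}, arXiv:1311.6671.

\bibitem[DOSZ]{DOSZ} S.~J.~Dilworth, E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, {\em Coefficient quantization in Banach spaces}, Found. Comput. Math. {\bf 8} (2008), 703--736.

\bibitem[ER]{ER} P.~Erd\H os and A.~R\'enyi, {\em Probabilistic methods in group theory}, J. Analyse Math. {\bf 14} (1965), 127--138.

\bibitem[Fe]{Fe} V.~V.~Fedorov, {\em Theory of Optimal Experiments}, Academic Press, 1972.

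\bibitem[GG]{GG} A.~Yu.~Garnaev and E.~D.~Gluskin, {\em The widths of a Euclidean ball}, Dokl. Akad. Nauk SSSR {\bf 277} (1984), 1048--1052.

\bibitem[GMP]{GMP} Y.~Gordon, M.~Meyer and A.~Pajor, {\em Ratios of volumes and factorization through $\ell_\infty$}, Illinois J. Math. {\bf 40} (1996), 91--107.

\bibitem[KP]{KP} M.~I.~Kadec and A.~Pe{\l}czy\'nski, {\em Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. {\bf 21} (1962), 161--176.

\bibitem[Ka]{Ka} B.~S.~Kashin, {\em The widths of certain finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 41} (1977), 334--351.

\bibitem[LV]{LV} Yu.~Lyubarskii and R.~Vershynin, {\em Uncertainty principles and vector quantization}, IEEE Trans. Inform. Theory {\bf 56} (2010), 3491--3501.

\bibitem[Mi]{Mi} V.~D.~Milman, {\em In\'egalit\'e de Brunn--Minkowski inverse et applications \`a la th\'eorie locale des espaces norm\'es}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 302} (1986), 25--28.

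\bibitem[Pi]{Pi} G.~Pisier, {\em The Volume of Convex Bodies and Banach Space Geometry}, Cambridge University Press, 1989.

\end{thebibliography}

\end{document}
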